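# Electing a Leader with High Probability in Optimal Time and Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how fast a population protocol can elect a leader when it must meet its time bound with high probability. In this model, $n$ anonymous agents with $s$ states each interact in uniformly random pairs. In expectation, $O(\log\log n)$ states and $O(n\log n)$ interactions are known to suffice. With high probability, the known bounds are $\Omega(n\log n)$ and $O(n\log^2 n/\log s)$. We close this gap.

First, we prove that every protocol needs $\Omega(n\log^2 n/s)$ interactions, even if it may err and only has to converge. Second, we give a matching always-correct protocol with $O(s)$ states for every $\log\log n\le s\le\log n$. Hence the optimal runtime with $\Theta(\log\log n)$ states is $\Theta(n\log^2n/\log\log n)$. For $O(n\log n)$ interactions, $\Theta(\log n)$ states are necessary and sufficient, where earlier protocols used $n^{\Omega(1)}$. Both bounds extend to every failure probability between $1/3$ and $1/\mathrm{poly}(n)$.

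## 1 Introduction

The *population model* of Angluin et al. [2] describes a large system of anonymous agents with very little memory. A scheduler repeatedly picks two agents at random, and these two change their states by a fixed rule. The model is used for mobile sensors and for computing with chemical reactions.

The basic symmetry-breaking task in this model is Leader Election. Its expected runtime is settled: $\Theta(\log\log n)$ states and $\Theta(n\log n)$ interactions are necessary and sufficient [1, 6, 16]. However, an election is often the first stage of a longer protocol that moves on after a fixed time. It must then be complete with high probability, and for this the optimal protocol of [6] only guarantees $O(n\log^2 n)$ interactions. Gąsieniec, Spirakis, and Stachowiak [10] count the high-probability runtime achievable with $O(\log\log n)$ states among the main open problems of the area.

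To make effects of order $\log\log n$ visible in experiments, Berenbrink et al. [7] built simulators around the fact that interactions are independent until some agent is drawn twice. The question above concerns events of probability $1/\mathrm{poly}(n)$, which are hard to observe in simulations. We answer it using a related form of independence: agents in *rare* states avoid each other for $\Theta(n\log n)$ interactions. Our main contribution is the tight trade-off between runtime, number of states, and failure probability. We define the model in Section 1.1, state the results in Section 1.2, and discuss earlier work in Section 1.3.

### 1.1 Formal Model Definition

A *population protocol* for $n$ agents has a state space $Q$ and a transition function $\delta\colon Q\times Q\to Q\times Q$. In each step, an ordered pair of distinct agents, the *initiator* and the *responder*, is drawn independently and uniformly at random, and $\delta$ is applied to their states. A *configuration* specifies the number of agents in each state.

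In Leader Election, all agents start in the same state, and some states are designated as leader states. A configuration is *desired* if exactly one agent is in a leader state. The *convergence time* $T_C$ is the number of interactions after which all configurations of the run are desired. The *stabilization time* $T_S\ge T_C$ is the number of interactions after which only desired configurations are reachable. Either may be infinite. A protocol is *stable* if $T_S<\infty$ with probability $1$.

**Model Assumptions.** We assume that $n$ is sufficiently large and write $\log$ for $\log_2$. *With high probability* (w.h.p.) means with probability $1-n^{-\Omega(1)}$. Protocols may depend on $n$.

Our lower bound allows exact knowledge of $n$ and probabilistic transition functions with arbitrary probabilities. Our protocol has a deterministic transition function and needs to know $n$ up to a constant factor. This is more knowledge than the protocols in [5, 6, 11] require.

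### 1.2 Our Contributions

Table 1 summarizes our results for runtimes that hold w.h.p.

| States | Known lower bound [16] | Known upper bound [5] | This paper |
|---|---|---|---|
| $\Theta(\log\log n)$ | $\Omega(n\log n)$ | $O(n\log^2n/\log\log\log n)$ | $\Theta(n\log^2n/\log\log n)$ |
| $\Theta(s)$ | $\Omega(n\log n)$ | $O(n\log^2n/\log s)$ | $\Theta(n\log^2n/s)$ |
| $\Theta(\log n)$ | $\Omega(n\log n)$ | $O(n\log^2n/\log\log n)$ | $\Theta(n\log n)$ |

*Table 1: Interactions needed to elect a leader w.h.p., where $\log\log n\le s\le\log n$.*

**Lower Bound.** A unique leader requires a *singleton*, that is, a state held by exactly one agent. We show that a configuration without singletons leads to another such configuration $\Theta(n\log n)$ interactions later, with probability at least $2^{-O(s)}$. The argument applies to every transition function and does not use stability.

**Theorem 1.** *Consider any Leader Election protocol with $s\le n^{1/1000}$ states.*

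*(a) We have $\Pr[T_C>\frac1{600}\,n\ln n]\ge\frac12-o(1)$.*

*(b) If $s\le\frac1{100}\log n$, then $\Pr[T_C>\frac{j}{600}\,n\ln n]\ge16^{-sj}$ for every integer $j\ge1$. This holds from every initial configuration without singletons.*

Part (b) applies even if the protocol starts with only two candidates. It also shows that constant-state protocols need $\Omega(n\log^2n)$ interactions to converge w.h.p.

**Upper Bound.** Earlier protocols let candidates draw random values and keep those with the largest value. Two candidates then tie with probability at least $1/s$ per round. We instead create $s$ small random groups. Except with probability $2^{-\Omega(s)}$, many of them have exactly one member. The population then measures all groups in parallel and selects one of size one.

**Theorem 2.** *Fix a constant $a>0$. Let $\log\log n\le s\le\log n$ and $n^{-a}\le\varepsilon\le1/3$. There is a stable Leader Election protocol with $O(s)$ states that, with probability at least $1-\varepsilon$, stabilizes within $O\big(n\log n\cdot(1+\log(1/\varepsilon)/s)\big)$ interactions.*

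**The Trade-Off.** The two theorems match.

**Corollary 3.** *For every constant $a>0$ there is a constant $c$ such that the following holds for $c\log\log n\le s\le n^{1/1000}$ and $n^{-a}\le\varepsilon\le1/3$. The least $N$ for which some $s$-state protocol has $\Pr[T_C\le N]\ge1-\varepsilon$ is*
$$\Theta\left(n\log n\cdot\Big(1+\frac{\log(1/\varepsilon)}{s}\Big)\right).$$
*The same holds for the stabilization time of stable protocols.*

### 1.3 Related Work

Doty and Soloveichik [9] prove that stable Leader Election with constantly many states takes $\Omega(n^2)$ expected interactions to stabilize. Alistarh et al. [1] obtain an almost quadratic bound for up to $(\log\log n)/2$ states. Sudo and Masuzawa [16] show that $\Omega(n\log n)$ interactions are needed with any number of states. To our knowledge, no larger bound was known once the number of states is a sufficiently large multiple of $\log\log n$.

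Gąsieniec and Stachowiak [11] elect a leader w.h.p. in $O(n\log^2n)$ interactions with $O(\log\log n)$ states. The expected runtime was then reduced in [12, 17, 6]. For the high-probability runtime, Berenbrink et al. [5] achieve $O(n\log^2n/\log s)$ with $\Theta(s+\log\log n)$ states. A similar trade-off appears in [15]. Kosowski and Uznański [14] give a constant-state protocol that is correct w.h.p. and converges in $O(n\,\mathrm{polylog}\,n)$ interactions.

Several of our tools come from earlier work. Backward sets of influence are used in [13, 16], and branching approximations are classical for epidemics [4]. Our clock is the junta-driven phase clock of [3, 11]. Our marking process adapts the level processes of [11, 12], which square a density at each level. Extracting coins from the scheduler is standard [1], and our slow backup follows the final stage of [6].

## 2 Rare States

In this section we approximate the agents in rare states by a branching process. We fix a protocol with $s\le n^{1/1000}$ states and an arbitrary initial configuration $x$.

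**Continuous Time.** Let every ordered pair of agents interact at the points of an independent Poisson process of rate $1/n$. Each point carries a uniform seed from $[0,1]$, which determines the outcome if $\delta$ is probabilistic. The sequence of interactions has the same distribution as in the original model.

Let $X_q(t)$ be the number of agents in state $q$ at time $t$, and let $m_q(t)=\mathbb E X_q(t)$. We put
$$\tau=\tfrac1{300}\ln n,\qquad K=n^{1/100},\qquad\eta=n^{-1/10}.$$

We will twice compare with a *Yule process*, which starts with one individual and in which every individual splits in two at rate $2$. Its size at time $\tau$ is geometric with mean $e^{2\tau}=n^{1/150}$. The size therefore exceeds $K$ with probability $\exp(-n^{\Omega(1)})$, and this event contributes $\exp(-n^{\Omega(1)})$ to its second moment.

**Lemma 4.** *For all states $q$ and all $t\le\tau$, we have $\operatorname{Var}X_q(t)\le K^3m_q(t)+1$.*

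*Proof.* For an agent $u$, start with the set $\{u\}$ and run backwards from time $t$ to time $0$. Record each interaction that involves a member of the current set, and add its participants to the set. We call the record the *history* of $u$, and the members of the final set its *ancestors*. The history determines the state of $u$ at time $t$.

The number of ancestors of an agent is dominated by the Yule process. So is the number of agents that have a given ancestor. Except with probability $\exp(-n^{\Omega(1)})$, all these numbers are at most $K$. In that case, each agent shares an ancestor with at most $K^2$ agents, itself included.

For a possible history $h$ with $|h|$ interactions, let $R(h)$ be the set of (ordered pair, time) combinations inspected in the backward run, and let $|R(h)|$ be its total length. The history equals $h$ exactly if the Poisson points in $R(h)$ are those listed in $h$. Thus $h$ has density $n^{-|h|}e^{-|R(h)|/n}$ with respect to its times and seeds.

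Now let $h$ and $h'$ have disjoint ancestor sets of size at most $K$. No point of one history lies in the region of the other. Their joint density is therefore the product of their densities times $e^{|R(h)\cap R(h')|/n}$. The intersection only involves pairs with one agent from each ancestor set, so its length is at most $2K^2\tau$.

We sum over all pairs of agents, distinguishing whether they share an ancestor. Writing $m=m_q(t)$, we get
$$\mathbb E X_q(t)^2\le 1+K^2m+e^{2K^2\tau/n}m^2 .$$
Since $m\le n$, the variance is at most $1+K^2m+4K^2\tau m\le K^3m+1$. ∎

**Rare and Common States.** Let $t_q$ be the first time with $m_q(t)\ge n^{1/4}$, or $\infty$ if there is none. State $q$ is *rare* before $t_q$ and *common* from $t_q$ on. This classification is deterministic.

An agent has no interaction in a period of length $\tau$ with probability at least $e^{-2\tau}\ge1/K$. Hence, if $q$ is common at time $t\le\tau$, Lemma 4 gives
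$$m_q(t)\ge n^{1/4}/K\qquad\text{and}\qquad\operatorname{Var}X_q(t)\le\eta^2m_q(t)^2.\tag{1}$$

**The Branching Process.** We define a process $Z$ of independent particles whose types are rare states. It starts with $x_q$ particles of each rare type $q$ and evolves as follows.

- *Immigration.* For each ordered pair $(\alpha,\beta)$ of common states, an event occurs at rate $m_\alpha(t)m_\beta(t)/n$. It adds the rare states in the outcome of $\delta(\alpha,\beta)$ as new particles.
- *Branching.* For each common state $\beta$, each particle of type $q$ is replaced at rate $m_\beta(t)/n$ by the rare states in the outcome of $\delta(q,\beta)$. The same holds for $\delta(\beta,q)$.
- *Removal.* At time $t_q$, all particles of type $q$ are removed.

**Lemma 5.** *The processes $X$ and $Z$ can be coupled such that, with probability at least $1-n^{-1/30}$, the following holds at time $\tau$. Every common state $q$ has $X_q\ge2$, and every rare state $q$ has $\min\{X_q,2\}=\min\{Z_q,2\}$.*

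*Proof.* By (1) and Chebyshev's inequality, a given common state has $X_q<2$ with probability at most $4\eta^2$.

Let $Y$ be the restriction of $X$ to the currently rare states, and let $|Y|$ be its number of agents. The process $Y$ follows the rules of $Z$ with three differences:

- its immigration rates are $X_\alpha(X_\beta-\mathbf 1_{\alpha=\beta})/n$;
- its branching rates are $X_\beta/n$;
- two rare agents interact at total rate at most $|Y|^2/n$.

Let $H$ be an intermediate process that has the same initial particles and immigrants as $Y$, but branches at the rates of $Z$. In both comparisons below, corresponding events occur together at the smaller of their two rates. The process with the larger rate performs the excess events alone.

*Comparing $Y$ and $H$.* While these processes agree, they separate at rate at most
$$\frac{|Y|^2}{n}+\frac{2|Y|}{n}\sum_{\beta\text{ common}}|X_\beta-m_\beta| .$$
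Lemma 4 gives $\mathbb E|Y|^2\le2s^2n^{1/2}$ and $\operatorname{Var}X_\beta\le2K^3n$. By the Cauchy–Schwarz inequality, the probability that they separate by time $\tau$ is at most
$$\tau\big(2s^2n^{-1/2}+4s^2K^{3/2}n^{-1/4}\big)\le n^{-1/5}.$$

*Comparing $H$ and $Z$.* Initial particles and shared immigrants get the same descendants in both processes. For common states $\alpha$ and $\beta$, (1) and the Cauchy–Schwarz inequality give
$$\mathbb E\,\big|X_\alpha(X_\beta-\mathbf 1_{\alpha=\beta})-m_\alpha m_\beta\big|\le(2\eta+\eta^2)m_\alpha m_\beta+m_\alpha\le3\eta\,m_\alpha m_\beta .$$
So unshared immigration events of kind $(\alpha,\beta)$ have expected rate at most $3\eta\,m_\alpha m_\beta/n$.

In both processes, particles branch at the same deterministic rates, whatever happens in $X$. An event of kind $(\alpha,\beta)$ at time $t$ therefore has a deterministic expected number $g_{\alpha\beta q}(t)$ of descendants of type $q$ at time $\tau$. With $z_q=\mathbb EZ_q(\tau)$, we obtain
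$$\mathbb E\,|H_q(\tau)-Z_q(\tau)|\le3\eta\int_0^\tau\sum_{\alpha,\beta\text{ common}}\frac{m_\alpha(t)m_\beta(t)}{n}\,g_{\alpha\beta q}(t)\,dt\le3\eta z_q.\tag{2}$$

If $z_q\le n^{1/20}$, then (2) shows that $H_q(\tau)\neq Z_q(\tau)$ with probability at most $3n^{-1/20}$.

Now let $z_q>n^{1/20}$. The particles of $Z$ form independent families, one for each initial particle and one for each point of the Poisson immigration process. The expected number of families is at most $n+n\tau$, and each family is dominated by two Yule processes. The variance of $Z_q(\tau)$ is at most the expected sum of the squared contributions of the families, and hence at most $2Kz_q+1$. It follows that $Z_q(\tau)<z_q/2$ with probability at most $12n^{-1/25}$. By (2), $|H_q(\tau)-Z_q(\tau)|>z_q/4$ with probability at most $12\eta$. If neither event occurs, both counts are at least $2$.

The total failure probability is at most $n^{-1/5}+s(12n^{-1/25}+12\eta)\le n^{-1/30}$. ∎

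## 3 Avoiding Singletons

The branching process can be split into independent parts with the same distribution. If these parts produce the same set of types, no type occurs exactly once.

**Lemma 6.** *If $x$ has no singleton, then with probability at least $4^{-s}$ no coordinate of $Z(\tau)$ equals $1$.*

*Proof.* Let $Z^1,Z^2,Z^3$ be independent processes that follow the rules of $Z$ with halved immigration rates. Each starts with $\lfloor x_q/2\rfloor$ particles of every rare type $q$.

If $x_q$ is odd, then $x_q\ge3$, so $Z^3$ has an initial particle of type $q$. Choose one such particle for every rare $q$ with odd $x_q$, and let $W\le Z^3$ count their descendants. Then $Z^1+Z^2+W$ has the distribution of $Z$.

Let $\pi(S)$ be the probability that $S$ is the set of types present in $Z^1(\tau)$. There are at most $2^s$ such sets. By convexity, the three processes end with the same set of types with probability $\sum_S\pi(S)^3\ge4^{-s}$. In this case, every coordinate of $Z^1+Z^2+W$ is either $0$ or at least $2$. ∎

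We can now prove the lower bound.

*Proof of Theorem 1.* The number of interactions up to time $j\tau$ is Poisson with mean $(n-1)j\tau$. It is smaller than $nj\tau/2=\frac j{600}n\ln n$ with probability at most $e^{-nj}$. It thus suffices to bound the probability that the configuration at time $j\tau$ is not desired.

(b) We have $4^{-s}\ge n^{-1/50}$. By Lemmas 5 and 6, every configuration without singletons leads, after time $\tau$, to a configuration without singletons with probability at least $4^{-s}-n^{-1/30}\ge8^{-s}$. By the Markov property, there is no singleton at time $j\tau$ with probability at least $8^{-sj}$. Such a configuration is not desired, and $8^{-sj}-e^{-nj}\ge16^{-sj}$.

(a) If some leader state is common at time $\tau$, the claim follows directly from Lemma 5. Otherwise, on the event in Lemma 5, the protocol has exactly one leader at time $\tau$ if and only if $Z(\tau)$ has exactly one particle of a leader type.

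All agents start in the same state, so $Z$ has no initial particles and is distributed as $Z^1+Z^2$. Let $\pi_i$ be the probability that $Z^1(\tau)$ has exactly $i$ particles of leader types. Then $Z(\tau)$ has exactly one with probability $2\pi_0\pi_1\le1/2$. ∎

## 4 Synchronized Registers

We turn to Theorem 2. This section provides the instructions from which we build the protocol.

We round $s$ up to a power of $4$ and put $b=\sqrt s$, so that $\log\log n\le s\le4\log n$. An event holds *with very high probability* (w.v.h.p.) if it fails with probability $O(n^{-a-2})$. We use $O(\log n)$ such events in total. For the analysis, we stop the run as soon as one of them fails, which happens with probability $o(n^{-a})$. All other failure probabilities refer to failing without having been stopped.

**Marking.** At the start, every agent irrevocably decides whether it is *marked*. Let $k=\lceil\frac1{50}\log(n/s)\rceil$ and $p=2^{-k}$, so that $p^{50}=\Theta(s/n)$.

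**Lemma 7.** *There is a deterministic protocol with $O(\log\log n)$ states in which, w.v.h.p., all agents decide within $O(n\log n)$ interactions and $(1\pm o(1))pn$ of them become marked. A decided agent stores only its mark.*

**The Clock.** The marked agents drive a phase clock, which steps through a program of constant length consisting of a prefix and a loop. The duration of an instruction is governed by a large constant $D$, which we choose after all other constants of Sections 4 and 5.

**Lemma 8.** *With a constant-factor increase in the number of states, the following holds w.v.h.p. for the first $O(\log n)$ instructions.*

- *The first instruction begins after $O(n\log n)$ interactions, when all agents have decided. Consecutive instructions are $O(n\log n)$ interactions apart.*
- *Each instruction has an inner window of $\Delta=\Theta(Dn\log n)$ interactions, during which all agents execute it.*
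- *The inner window lies in an outer window of $(1+O(1/D))\Delta$ interactions, outside of which no agent executes the instruction. The outer windows are disjoint.*

*All windows begin at stopping times, and the constants in these time bounds do not depend on $D$.*

We prove Lemmas 7 and 8 in Appendix A. The window lengths are random. Whenever we apply a tail bound to a window, we apply it to each of the $O(n\log n)$ possible lengths and take a union bound.

**Registers.** The first instruction divides the agents into a constant number of *registers*. Each agent notes whether it is the initiator or the responder in its next few interactions, and uses these bits as its register number. For a fixed register, the sum over all agents of the conditional probability of joining it is a martingale with bounded increments. By Azuma's inequality, every register has $\Theta(n)$ agents w.v.h.p.

An agent is either *blank* or holds a *label*. The *frequency* of a label in a register is the fraction of the register's agents that hold it. The states used by different registers add up, so each register may use $O(s)$ states.

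**Sampling.** Agents obtain randomness in three ways.

- To *sample* from another register, an agent reads its next partner from that register.
- To *flip a coin*, it checks whether it is the initiator of its next interaction with an agent outside its own register.
- To *play the lottery*, it reads the marks of the responders in its next $50$ interactions as initiator. It wins if all are marked, which has probability $\Theta(s/n)$.

In each instruction only one register performs these operations, and the data being read do not change. Every interaction then serves at most one agent. Given the past and the agent served, the result has the intended distribution. Hence all results are independent. No agent needs more than $O(\log n)$ results to complete a sampling instruction, so all finish within the inner window w.v.h.p.

**Epidemics.** For every constant $c$ there is a constant $c'$ such that an epidemic started by one agent reaches all agents within $c'n\ln n$ interactions with probability at least $1-n^{-c}$ [3]. The same holds inside a register, with a larger constant. One instruction therefore suffices to tell all agents of a register its smallest label, or whether it contains an agent with a given property. Other agents can then read the answer.

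In the instruction SPREAD, a blank agent that meets a labeled agent of its own register copies the label.

**Lemma 9.** *There is a constant $c_1$, independent of $D$, with the following property. Suppose that a register holds $u_\ell$ copies of each of $O(\log n)$ labels $\ell$, and let $U=\sum_\ell u_\ell\ge1$. After SPREAD, w.v.h.p. no agent of the register is blank, and the frequencies $x_\ell$ satisfy*
$$x_\ell\le1.001\,\frac{\max\{u_\ell,c_1\log n\}}{U},\qquad\text{and}\qquad x_\ell\ge0.999\,\frac{u_\ell}{U}\quad\text{if }u_\ell\ge c_1\log n .$$

*Proof.* The epidemic bound shows that no blank agent remains. If $U<c_1\log n$, there is nothing else to prove.

Every copy is taken from a uniformly random labeled agent, so the label counts follow a Pólya urn. We use the following description of this urn [8]. Draw independent gamma variables $\Gamma_\ell$ with shapes $u_\ell$ and scale $1$. Then add labels independently with probabilities $\pi_\ell=\Gamma_\ell/\sum_i\Gamma_i$.

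Fix a small constant $\xi>0$ and let $u'_\ell=\max\{u_\ell,c_1\log n\}$. For large $c_1$, Chernoff bounds give $|\Gamma_\ell-u_\ell|\le\xi u'_\ell$ and $|\sum_i\Gamma_i-U|\le\xi U$ w.v.h.p. In a register of $n'\ge U$ agents, the final count of $\ell$ is $u_\ell+\mathrm{Bin}(n'-U,\pi_\ell)$. By another Chernoff bound, this differs from $n'u_\ell/U$ by $O(\xi n'u'_\ell/U)$ w.v.h.p. ∎

**Measuring Small Groups.** Applied to a few agents, SPREAD distorts their proportions by random constant factors. We avoid this by first letting the labels grow linearly. The operation CENSUS takes a source register and a blank target register. For one instruction, every labeled agent of the source writes its label to each blank agent of the target that it meets. Then the target executes SPREAD.

**Lemma 10.** *Suppose that $h_\ell$ agents of the source hold label $\ell$, and that $M=\sum_\ell h_\ell$ satisfies $1\le M\le\log^2n$. After CENSUS, w.v.h.p. every label $\ell$ has frequency $(1\pm0.01)h_\ell/M$ in the target.*

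*Proof.* Let $\mu=\Theta(1/n)$ be the probability that a given source agent meets a target agent in a given step. Only $O(\log^3n)$ labels are written w.v.h.p., so a $1-o(1)$ fraction of the target remains blank.

For each labeled source agent, we bound the number of labels it writes from below using the inner window, and from above using the outer window. For large $D$, Chernoff bounds show that w.v.h.p. each of these agents writes $(1\pm0.001)\mu\Delta\ge c_1\log n$ labels. The claim follows from Lemma 9. ∎

## 5 Electing the Leader

The protocol maintains a set of *champions* in a register $A$. This set is initially empty. Each iteration produces a set of *challengers* and compares it with the champions. We show that there is exactly one challenger with probability $1-2^{-\Omega(s)}$, and that a set of size one is never given up for a set of another size.

**Selecting a Frequent Label.** The operation SELECT takes a register whose agents all hold labels from $[b]=\{1,\dots,b\}$. It performs the following step twice, each time in a new register. Every agent takes $b$ samples from the previous register and adopts their label if they all agree, and then the register executes SPREAD.

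Next, the agents of a third register play the lottery, and every winner samples a label from the second register. The smallest of these labels is the result. An agent stores at most a label and a sample count, so SELECT uses $O(b^2)=O(s)$ states.

**Lemma 11.** *With probability $1-2^{-\Omega(s)}$, SELECT returns a label whose frequency in the input is at least half the largest frequency.*

*Proof.* Consider one of the two steps. Let $x_\ell$ be the frequencies before the step, and let $\rho_\ell=x_\ell/\max_ix_i$. In a new register of $n'$ agents, w.v.h.p. $n'x_\ell^b\pm n^{2/3}$ agents adopt $\ell$. For the most frequent label, $n'x_\ell^b\ge n'b^{-b}=n^{1-o(1)}$. By Lemma 9, the step replaces $\rho_\ell$ by at most $2\rho_\ell^b+n^{-1/4}$.

Call $\ell$ *light* if $\rho_\ell<1/2$ in the input. After the first step, a light label has $\rho_\ell\le3\cdot2^{-b}$. After the second step, it has
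$$x_\ell\le\rho_\ell\le2\cdot3^b\cdot2^{-s}+n^{-1/4}=2^{-\Omega(s)}.$$
The expected number of lottery winners is $\Theta(s)$. So there is no winner with probability $e^{-\Omega(s)}$, and some winner samples a light label with probability $O(sb)\cdot2^{-\Omega(s)}$. ∎

**Finding a Group of Size One.** Algorithm 1 gives the protocol, in which $A,B,C,E$ are registers. Lines 2–6 create $s$ groups and make the labels of groups of size one much more frequent than all others. We cannot afford to run SELECT on $s$ labels. We therefore arrange the labels in a $b\times b$ grid, and select first a row and then a column. If a step produces no label, the iteration has no challengers.

```
Algorithm 1: Leader election with O(s) states.

mark agents, start the clock, and form the registers
repeat r times
   1  clear all labels and all challenger flags
   2  the non-champions of A play the lottery;
      each winner draws a uniform label (i,j) from [b]×[b]
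   3  CENSUS from A to B
   4  each agent of C copies one sample from B
   5  for one instruction, each agent of C erases its label
      if it meets an agent of B with the same label
   6  SPREAD in C
   7  i* ← SELECT on the first coordinates of the labels in C
   8  each agent of E samples (i,j) from C and adopts j if i = i*;
      SPREAD in E
   9  j* ← SELECT on E
  10  the agents of A with label (i*,j*) become challengers
  11  DUEL between champions and challengers
every champion declares itself leader
```

**Lemma 12.** *Regardless of the earlier iterations, an iteration has exactly one challenger with probability $1-2^{-\Omega(s)}$.*

*Proof.* Let $M$ be the number of winners in line 2, and let $h_\ell$ of them draw label $\ell$. Call $\ell$ *unique* if $h_\ell=1$. By a Chernoff bound, $M=\Theta(s)$ with probability $1-e^{-\Omega(s)}$. Given such an $M$, the expected number of unique labels is $M(1-1/s)^{M-1}=\Omega(s)$. By the bounded differences inequality, there are at least $\gamma s$ unique labels with probability $1-e^{-\Omega(s)}$. Here $\gamma\in(0,1]$ is a constant independent of $D$.

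By Lemma 10, the frequencies in $B$ are $x_\ell=(1\pm0.01)h_\ell/M$. Let $\mu=2|B|/(n(n-1))$, let $\Delta$ be the length of the inner window of line 5, and put
$$\theta=\mu\Delta/M=\Theta(D\log n/s).$$
We have $\theta=\Omega(D)$ since $s\le4\log n$, and $\theta=o(\log n)$ since $s\ge\log\log n$.

Consider a window of $N=O(n\log n)$ interactions. We count the agents of $C$ that copied $\ell$ in line 4 and meet no agent of $B$ with label $\ell$ in this window. By the bounded differences inequality, their number is w.v.h.p.
$$|C|\,x_\ell\,(1-\mu x_\ell)^N\pm2n^{2/3}.$$
We apply this to the outer and the inner window of line 5. For large $D$, the function $he^{-0.99h\theta}$ is decreasing for $h\ge2$. Hence the number of surviving copies of $\ell$ is
$$\text{at least }\ \frac{0.9\,|C|\,e^{-1.1\theta}}{M}\ \text{ if $\ell$ is unique,}\qquad\text{and at most }\ \frac{3\,|C|\,e^{-1.8\theta}}{M}\ \text{ otherwise.}$$
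Both bounds are $n^{1-o(1)}$. Their ratio is $0.3e^{0.7\theta}$, which is at least $4/\gamma$ for large $D$. By Lemma 9, there is a $w=n^{-o(1)}$ such that, after line 6, every unique label has frequency at least $3w/\gamma$ and every other label has frequency at most $w$.

Some row of the grid contains at least $\gamma b$ unique labels and thus has total frequency at least $3bw$. A row without unique labels has total frequency at most $bw$. By Lemma 11, row $i^*$ contains a unique label with probability $1-2^{-\Omega(s)}$.

In line 8, w.v.h.p. at least $3w|E|-n^{2/3}$ agents adopt $j$ if $(i^*,j)$ is unique, and at most $w|E|+n^{2/3}$ agents do so otherwise. After SPREAD, every $j$ of the second kind has less than half the largest frequency. By Lemma 11, the label $(i^*,j^*)$ is unique with probability $1-2^{-\Omega(s)}$. ∎

**The Duel.** An error probability of $2^{-\Omega(s)}$ would be too large in line 11, since one error can undo all earlier progress. We therefore use a different test.

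DUEL first checks by epidemics whether there are champions and whether there are challengers. If one of the two sets is empty, the other becomes the set of champions. Otherwise, we run CENSUS with the two labels "champion" and "challenger". Each agent of a further register $G$ then becomes *live* with probability $1/4$. During the next instruction, the following rules apply.

- A live agent samples from the census. It becomes *ready* if it reads "champion", and blank otherwise.
- When a ready agent meets a blank agent of $G$, both become live.

If a non-blank agent remains in $G$ afterwards, the challengers replace the champions. Otherwise the champions stay. This condition is tested by an epidemic, so all agents take the same decision.

**Lemma 13.** *If there is exactly one champion or exactly one challenger before DUEL, then w.v.h.p. there is exactly one champion afterwards.*

*Proof.* We may assume that one set has size $1$ and the other has size at least $2$. Each set consists of winners of a single lottery, so w.v.h.p. they have at most $\log^2n$ members together. Let $x$ be the frequency of "champion" in the census. By Lemma 10, $x\ge0.66$ if the challenger is alone, and $x\le0.34$ if the champion is alone.

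Let $V$ and $R$ be the numbers of live and ready agents. Each sample increases $V+2R$ by one with probability $x$ and decreases it by one otherwise. Nothing else changes this quantity. It therefore performs a biased random walk starting at $(1\pm o(1))|G|/4$.

If $x\ge0.66$, the walk avoids $0$ with probability $1-e^{-\Omega(n)}$, and the challenger wins.

If $x\le0.34$, the walk stays below $|G|/2$ with probability $1-e^{-\Omega(n)}$. While it does, at least half of $G$ is blank. Every non-blank agent then acts with probability $\Omega(1/n)$ in each step of the inner window. Let $\Phi=V+2.5R$. A sample changes $\Phi$ by $1.5x-(1-x)\le-0.15$ in expectation, and the second rule changes it by $-0.5$. Thus $\Phi$ shrinks in expectation by a factor $1-\Omega(1/n)$ per step. For large $D$, Markov's inequality shows that w.v.h.p. $\Phi=0$ by the end of the inner window, and the champion stays. ∎

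**Counting Iterations.** We take $r=2^g$ with $1\le g=O(\log\log n)$. A single agent may not have enough states to count to $r$, so we distribute a binary counter over a register. Each of its agents flips coins to choose a digit position in $[g]$, and stores this position together with the digit, which is initially $0$. W.v.h.p., every position is held by $\Omega(n/g)$ agents.

After each iteration, every agent of a helper register samples a counter agent and adopts its position if the digit is $0$. An epidemic computes the minimum, which is w.v.h.p. the lowest position with digit $0$. The counter agents set this digit to $1$ and all lower digits to $0$.

If no digit is $0$, then $r$ iterations are complete. In this case all agents of $A$ permanently freeze their champion flags. In the following instruction, the champions declare themselves leader.

**Stability.** We add a leader state $L$ and a follower state $F$, and call the agents in all other states *working*. An agent that declares itself leader enters $L$. A working agent that meets an agent in $L$ or $F$ enters $F$. If two agents in $L$ meet, the responder enters $F$.

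Every working agent also has a *backup bit*, initially set, and counts as a leader exactly if this bit is set. If two working agents with set bits meet, the responder clears its bit.

*Proof of Theorem 2.* Consider any reachable configuration, including those in which the clock has failed. If it can lead to a configuration containing $L$, then it can lead to the configuration with one agent in $L$ and all others in $F$. Otherwise, all agents are working forever. At least one backup bit is then set, and we can reach a configuration with exactly one. In both cases we reach a configuration from which only desired configurations are reachable. There are finitely many configurations, so the protocol is stable.

By Lemmas 12 and 13, there is a constant $c_2>0$ such that exactly one champion remains after $r$ iterations with probability at least $1-2^{-c_2sr}-o(n^{-a})$. Let $r\ge2$ be the smallest power of two with $2^{-c_2sr}\le\varepsilon/2$. Then $r=O(1+\log(1/\varepsilon)/s)=O(\log n)$.

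Since the flags are frozen, only this champion can enter $L$. W.v.h.p., all other agents are in $F$ after $O(n\log n)$ further interactions. Each iteration has constantly many instructions, so the protocol stabilizes within $O(rn\log n)$ interactions with probability at least $1-\varepsilon$.

Undecided agents and the iteration counter use $O(\log\log n)$ states, and every other register uses $O(s)$ states. The clock, the mark, and the flags contribute a constant factor. The total is $O(s)$. ∎

*Proof of Corollary 3.* For the upper bound, apply Theorem 2 with parameter $\min\{s/c,\log n\}$.

For the lower bound, Theorem 1(a) gives $N=\Omega(n\log n)$. This suffices if $s>\frac1{100}\log n$ or $\log(1/\varepsilon)\le4s$. Otherwise, apply Theorem 1(b) with $j=\lceil\log(1/\varepsilon)/(4s)\rceil-1\ge1$, for which $16^{-sj}>\varepsilon$. ∎

## 6 Conclusions and Open Problems

We determined the runtime of Leader Election, up to constant factors, as a function of the number of states and the failure probability. In the range of Corollary 3, every $\Theta(n\log n)$ interactions can reduce the failure probability by a factor $2^{\Theta(s)}$, and no protocol does better. In particular, $O(n\log n)$ interactions require $\Theta(\log\log n)$ states in expectation, but $\Theta(\log n)$ states w.h.p.

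**Possible Extensions.** Our protocol uses an estimate of $n$ to obtain $\Theta(s)$ lottery winners. We do not know whether protocols without such an estimate can achieve the same trade-off. Our constants are large, and we give no bound on the expected runtime. The simulators of [7] could help in finding a practical variant.

Theorem 1 also covers protocols with $o(\log\log n)$ states, where our construction does not apply. It would be interesting to match the bound throughout this range with protocols that are allowed to err.

## Appendix

### A Marking and Synchronization

In this appendix we prove the two lemmas deferred from Section 4.

**The Marking Protocol.** We compute $p=2^{-k}$ by repeated squaring. Let $J=O(\log\log n)$ be the number of binary digits of $k$. For $0\le j\le J$, let $k_j=\lfloor k/2^{J-j}\rfloor$ and $p_j=2^{-k_j}$. Then $p_0=1$, $p_J=p$, and $p_j=\kappa_jp_{j-1}^2$, where $\kappa_j=1$ if $k_j$ is even and $\kappa_j=1/2$ otherwise.

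Each agent has a level in $\{0,\dots,J\}$ and a bit. It starts at level $0$ with bit $1$.

- If two agents at different levels meet, the lower one copies the level and the bit of the higher one.
- If two agents at level $j-1<J$ meet, both move to level $j$. The initiator takes the product of their two bits. The responder takes the same bit if $k_j$ is even, and the bit $0$ otherwise.

Agents at level $J$ have decided, and they are marked if their bit is $1$.

*Proof of Lemma 7.* We first bound the time. The sum of all levels is at most $nJ$, and it increases in every interaction unless both agents have decided. While fewer than $n/2$ agents have decided, it therefore increases with probability at least $3/4$. By a Chernoff bound, w.v.h.p. at least $n/2$ agents have decided after $2nJ=o(n\log n)$ interactions.

From then on, each remaining agent meets one of these agents with probability at least $1/n$ per step. So w.v.h.p. all agents decide within $O(n\log n)$ interactions. Moreover, by the bounded differences inequality, w.v.h.p. at most $n^{39/40}$ agents are undecided at step $t_0=\lfloor\frac1{30}n\ln n\rfloor$.

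We now count the marks. Let $N_j$ be the number of agents at level $j$, let $I_j$ of them have bit $1$, and let $d_j=I_j-p_jN_j$. Initially, all $d_j$ are $0$.

All agents at level $j$ have the same probability of being copied in a step, and the same probability of leaving the level. These two effects change $d_j$ by at most $2|d_j|/n$ in expectation. For $j\ge1$, meetings at level $j-1$ contribute
$$\frac{2\kappa_j}{n(n-1)}\Big(I_{j-1}(I_{j-1}-1)-p_{j-1}^2N_{j-1}(N_{j-1}-1)\Big),$$
which is at most $(4|d_{j-1}|+2)/(n-1)$ in absolute value. With $d=\max_j|d_j|$, the drift of every $d_j$ is thus at most $7(d+1)/n$ in absolute value.

Each $d_j$ changes by at most $2$ per step. By Azuma's inequality, w.v.h.p. its martingale part stays within $\pm n^{0.51}$ up to step $t_0$. The discrete Grönwall inequality gives
$$d(t_0)\le(n^{0.51}+1)(1+7/n)^{t_0}\le n^{3/4}.$$
The final number of marked agents is therefore $pn\pm(n^{3/4}+2n^{39/40})$. This proves the claim, since $pn\ge\frac12n^{49/50}$. ∎

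**The Clock Protocol.** We use the clock of [3, 11]. We include its analysis because our marks appear while the clock is already running.

Every agent $u$ has a counter $y_u$, initially $0$. When $u$ meets $v$, it sets $y_u\gets\max\{y_u,y_v+1\}$ if it is marked, and $y_u\gets\max\{y_u,y_v\}$ otherwise. For a constant $m$ chosen below, each instruction occupies $Dm$ consecutive counter values and is preceded by $2m$ idle values. In an interaction, an agent executes the instruction given by its counter before the update.

*Proof of Lemma 8.* Let $T_i$ be the first step at which some counter equals $i$. We call $T_{i+1}-T_i$ the $i$-th *tick*. By Lemma 7 and the epidemic bound, there is a constant $c_0$ such that the following holds w.v.h.p. for all $i=O(\log n)$:

- all agents decide within $c_0n\ln n$ interactions;
- all counters are at least $i$ at step $T_i+c_0n\ln n$;
- the $i$-th tick is at most $2c_0n\ln n$.

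Call a tick *short* if it is less than $\frac1{1000}n\ln n$. Let $i\ge1$. At step $T_i$, at most two agents have value $i$. Their expected number grows by a factor of at most $1+2/n$ per step, so it is at most $2n^{0.002}$ during the next $\frac1{1000}n\ln n$ steps. The tick ends only when a marked agent meets one of them, and by Lemma 7 at most $n^{0.99}$ agents are marked. Given the past, the tick is therefore short with probability $O(n^{-0.008}\log n)\le n^{-1/200}$.

It follows that at least half of $m$ consecutive ticks are short with probability at most $2^mn^{-m/400}$. Choose an integer $m\ge\max\{400(a+4),\,2000c_0\}$. Then w.v.h.p. $T_{i+m}-T_i\ge c_0n\ln n$ for all relevant $i\ge1$. Consequently, every counter is always within $m$ of the maximum, and all agents have decided by step $T_{2m}$.

For the instruction with counter values $[i,i+Dm)$, we take $[T_{i+m},T_{i+Dm})$ as the inner window and $[T_i,T_{i+Dm+m})$ as the outer window. The inner window has $\Theta(Dn\log n)$ interactions. The outer window has at most $4mc_0n\ln n$ more, and it ends before the next instruction begins.

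Finally, any two counters differ by at most $m$. An agent can therefore compute how far to advance from the two counters modulo $4m$. It stores only this residue and its position in the program, which takes constantly many states. ∎
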